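# Invariant measures on RCD\*(K,N) spaces by taking an infimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santos-Rodríguez proved that if a compact group $G$ acts by isometries on an $RCD^*(K,N)$ space $(X,d,m)$, then $m$ can be replaced by an equivalent $G$-invariant measure that is still $RCD^*(K,N)$. We give a short proof by showing that the largest $G$-invariant measure below $m$ works. More generally, the infimum of any family of $RCD^*(K,N)$ measures on a fixed metric space is either zero or $RCD^*(K,N)$. The proof uses no Haar measure, no measure rigidity theorem and no Cheeger differentiation theory.

## 1. Introduction

Fix $K\in\mathbb R$, $N\in[1,\infty)$ and a complete separable metric space $(X,d)$. An *$RCD^*(K,N)$ measure* is a Borel measure $m$ such that $(X,d,m)$ is an $RCD^*(K,N)$ space. As usual, this includes that $m$ is finite on bounded sets and has full support. If such a measure exists, then $X$ is proper and geodesic. Two measures are *equivalent* if they have the same null sets.

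**Theorem 1** (Santos-Rodríguez [SR, Theorem A]). *Let $(X,d,m)$ be an $RCD^*(K,N)$ space and let $G\le \operatorname{Iso}(X)$ be a compact subgroup. Then there is a $G$-invariant measure $m_G$, equivalent to $m$, such that $(X,d,m_G)$ is an $RCD^*(K,N)$ space.*

### The known proof

The only earlier proof I know of is the one in [SR]. It has four steps.

1. Kell's measure rigidity theorem [K], which extends work of Cavalletti and Mondino [CM1], shows that the densities $\varphi_g=d(g_\#m)/dm$ exist.
2. A jointly measurable version of $\varphi_g(x)$ is chosen, and the new measure is defined as the geometric mean $\exp\big(\int_G\log\varphi_g\,dg\big)\,m$. A cocycle identity gives its invariance.
3. Relative entropies are averaged over $G$. This requires volume growth bounds, control of the integrals of $\log\varphi_g$, and the entropic characterization of the curvature-dimension condition from [EKS].
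4. Doubling and a Poincaré inequality are deduced for the new measure. Cheeger's theorem [Ch], which identifies slopes with minimal weak upper gradients, is then applied to both measures to obtain infinitesimal Hilbertianity.

### What is new

We take an infimum instead of an average. For a nonempty family $\mathcal F$ of Borel measures, put

$$
\Big(\bigwedge\mathcal F\Big)(A)=\inf\Big\{\sum_i n_i(A_i)\ :\ (A_i)\text{ a countable Borel partition of }A,\ n_i\in\mathcal F\Big\}. \tag{1}
$$

This is a measure. Indeed, for a countable disjoint union, one inequality follows by joining nearly optimal partitions of the pieces, and the other by intersecting a partition of the union with each piece. By (1), it is the largest measure lying below every member of $\mathcal F$.

**Theorem 2.** *Let $\mathcal F$ be a nonempty family of $RCD^*(K,N)$ measures on $(X,d)$ such that $\inf_{n\in\mathcal F}n(B)>0$ for some ball $B$. Then $m_*=\bigwedge\mathcal F$ is an $RCD^*(K,N)$ measure, equivalent to every member of $\mathcal F$.*

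The hypothesis is necessary: if it fails for every ball, then $m_*=0$. To my knowledge Theorem 2 is new.

**Proof of Theorem 1 from Theorem 2.** Let $\mathcal F=\{g_\#m:g\in G\}$. Each $g$ is an isomorphism from $(X,d,m)$ to $(X,d,g_\#m)$, so $\mathcal F$ consists of $RCD^*(K,N)$ measures. Fix $o\in X$. Its orbit is bounded, so some ball $B$ contains $B(go,1)$ for every $g\in G$. Hence $g_\#m(B)\ge m(B(o,1))>0$ for every $g$, and Theorem 2 applies to $m_G=\bigwedge\mathcal F$. Since $G$ permutes $\mathcal F$, the measure $m_G$ is $G$-invariant. ∎

Any invariant measure below $m$ lies below every $g_\#m$. So $m_G$ is the largest $G$-invariant measure below $m$. For example, if $m=(1-x_1)\,dx$ on the closed unit disc and $G=SO(2)$, then $m_G=(1-|x|)\,dx$.

The proof of Theorem 2 has three short steps. Measure contraction and Fubini's theorem show that the infimum has no new null sets. The curvature-dimension inequality is linear in the $N$-th root of the reference density, so it passes to infima. Finally, infinitesimal Hilbertianity passes to smaller measures.

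Kell's theorem for $RCD^*(K,N)$ measures is not used. It follows from the first step, applied to a family with two members.

## 2. Definitions and standard facts

Geodesics are minimizing and parametrized on $[0,1]$ with constant speed. We write $e_t(\gamma)=\gamma_t$. The set $\operatorname{OptGeo}(\mu_0,\mu_1)$ consists of the probability measures $\pi$ on geodesics such that $(e_0,e_1)_\#\pi$ is a $d^2$-optimal coupling of $\mu_0$ and $\mu_1$. It does not depend on any reference measure.

Let $\sigma^{(t)}_{K,N}(\theta)\in[0,\infty]$ be the usual distortion coefficient $\sin(t\theta\sqrt{K/N})/\sin(\theta\sqrt{K/N})$. It is read as $t$ if $K\theta^2=0$, as the corresponding quotient of hyperbolic sines if $K\theta^2<0$, and as $\infty$ if $K\theta^2\ge N\pi^2$.

For a plan with $(e_t)_\#\pi=\rho_tm$, consider the inequality

$$
\rho_t(\gamma_t)^{-1/N'}\ \ge\ \sigma^{(1-t)}_{K,N'}(\theta)\,\rho_0(\gamma_0)^{-1/N'}+\sigma^{(t)}_{K,N'}(\theta)\,\rho_1(\gamma_1)^{-1/N'},\qquad \theta=d(\gamma_0,\gamma_1). \tag{2}
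$$

The condition $CD^*(K,N)$ of [BS] asks that any two boundedly supported probability measures $\mu_0,\mu_1\ll m$ be joined by such a plan $\pi\in\operatorname{OptGeo}(\mu_0,\mu_1)$ for which (2), *integrated against $\pi$*, holds for all $t\in[0,1]$ and $N'\ge N$.

Write $\operatorname{lip}f(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$, with value $0$ at isolated points. The Cheeger energy is

$$
\operatorname{Ch}_m(f)=\inf\Big\{\liminf_k\tfrac12\int(\operatorname{lip}f_k)^2\,dm\ :\ f_k\text{ Lipschitz},\ f_k\to f\text{ in }L^2(m)\Big\}.
$$

It is $2$-homogeneous and lower semicontinuous on $L^2(m)$. The $f_k$ may be taken in the space $\operatorname{Lip}_c(X)$ of compactly supported Lipschitz functions. To see this, multiply by $1$-Lipschitz cutoffs $0\le\chi_R\le1$ equal to $1$ on $B(o,R)$, and use $\operatorname{lip}(\chi_Rf_k)\le\operatorname{lip}f_k+|f_k|\mathbf 1_{X\setminus B(o,R)}$.

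The space is *infinitesimally Hilbertian* if $\operatorname{Ch}_m$ satisfies the parallelogram identity. It is $RCD^*(K,N)$ if it is $CD^*(K,N)$ and infinitesimally Hilbertian [EKS].

We use three standard facts. Each concerns a single $RCD^*(K,N)$ measure $m$, and none involves a group action or a change of measure.

**(T) Pointwise curvature-dimension inequality** [GRS, Theorem 1.2 and Proposition 3.1]. Let $\mu_0,\mu_1\ll m$ be boundedly supported probability measures. Then $\operatorname{OptGeo}(\mu_0,\mu_1)$ has exactly one element $\pi$. For each $t\in[0,1]$ and $N'\ge N$, we have $(e_t)_\#\pi\ll m$, and (2) holds for $\pi$-a.e. $\gamma$. (For $N'>N$, note that $m$ is also $RCD^*(K,N')$.)

**(C) Measure contraction** [GRS, Theorem 1.1 and the proof of Lemma 3.2]; see also [CM2, Theorem 1.1]. Let $\alpha\le a\,m$ be a probability measure concentrated within distance $D$ of a point $y$. Then $\operatorname{OptGeo}(\alpha,\delta_y)$ has exactly one element $\pi$, and for $0\le t<1$,

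$$
(e_t)_\#\pi\le a\,c(t)\,m,\qquad c(t)=(1-t)^{-N}e^{tD\sqrt{N|K|}}.
$$

We only need that $c$ is independent of $m$, that $1\le c(t)<\infty$, and that $c(t)\to1$ as $t\to0$.

**(S) Minimal gradients** [AGS1, §4.1], [AGS2, §4.3]. Each $f\in\operatorname{Lip}_c(X)$ has a minimal relaxed gradient $|Df|_m$, with $0\le|Df|_m\le\operatorname{lip}f$ $m$-a.e. There are Lipschitz functions $f_k$ with $f_k\to f$ and $\operatorname{lip}f_k\to|Df|_m$ in $L^2(m)$. Infinitesimal Hilbertianity gives

$$
|D(f+g)|_m^2+|D(f-g)|_m^2=2|Df|_m^2+2|Dg|_m^2\qquad m\text{-a.e.}
$$

## 3. Proof of Theorem 2

Fix an arbitrary $m\in\mathcal F$. For a measure $n$ with $0<n(E)<\infty$, write $n_E=n|_E/n(E)$.

### Step 1. The measure $m_*$ is equivalent to $m$

We know that $m_*\le m$. By inner regularity of $m$, it suffices to show that $m_*(A)>0$ whenever $A$ is compact and $m(A)>0$.

Enlarge the ball $B=B(o,R)$ so that it contains $A$, and put $v=\inf_{n\in\mathcal F}n(B)>0$. Geodesics with endpoints in $B$ stay in $B'=B(o,2R)$. We use (C) with $D=4R$.

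Choose a geodesic $t\mapsto[x,y]_t$ from $x$ to $y$ that depends on $(x,y)$ in a Borel way. This is possible by measurable selection, since $X$ is proper and geodesic. For probability measures $\alpha,\beta$ concentrated on $B'$ and $0<t<1$, let $\alpha*_t\beta$ be the law of $[x,y]_t$ under $\alpha\otimes\beta$. Then for every $n\in\mathcal F$,

$$
\alpha\le a\,n\ \Longrightarrow\ \alpha*_t\beta\le a\,c(t)\,n,
\qquad\quad
\beta\le b\,n\ \Longrightarrow\ \alpha*_t\beta\le b\,c(1-t)\,n. \tag{3}
$$

For the first implication, fix $y$. The chosen geodesics form a plan from $\alpha$ to $\delta_y$, which is optimal because these two measures have only one coupling. Apply (C) and integrate in $y$. For the second implication, fix $x$ and reverse time.

*Comparing $m$ with $n$.* For $n\in\mathcal F$, let $\lambda_n=m_B*_{1/2}n_B$. This is a probability measure concentrated on $B'$. The two halves of (3) give

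$$
\lambda_n\le C\,m|_{B'}\quad\text{and}\quad\lambda_n\le C\,n,\qquad\text{where } C=c(1/2)/v. \tag{4}
$$

*Moving $A$ slightly.* For $0<t<1$, put

$$
A^t=\{x:\operatorname{dist}(x,A)\le tD\},\qquad \eta_t=\frac{c(t)}{m(A)}\,m|_{A^t}\ \ge\ m_A.
$$

Since $A$ is compact, $\varepsilon_t=\eta_t(X)-1$ tends to $0$ as $t\to0$. Fix $t$ so small that $C\,m(B')\,\varepsilon_t\le\frac12$.

For $y\in B'$, the probability measure $m_A*_t\delta_y$ is concentrated on $A^t$, so (3) shows that it lies below $\eta_t$. Thus

$$
\eta_t=m_A*_t\delta_y+r_y,
$$

where $r_y$ is a nonnegative measure of mass $\varepsilon_t$ that depends measurably on $y$. Integrate this identity against $\lambda_n(dy)$. By (3) and (4),

$$
m_A\ \le\ \eta_t\ =\ m_A*_t\lambda_n+\int r_y\,d\lambda_n(y)\ \le\ C\,c(1-t)\,n+r,
\qquad r:=C\int_{B'}r_y\,dm(y). \tag{5}
$$

The measure $r$ has mass at most $\frac12$ and *does not depend on $n$*.

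Now take any countable Borel partition $(A_i)$ of $A$ and any $n_i\in\mathcal F$. Evaluate (5) on $A_i$ with $n=n_i$, and sum over $i$:

$$
1\ \le\ C\,c(1-t)\sum_i n_i(A_i)+\tfrac12 .
$$

By (1), $m_*(A)\ge 1/(2C\,c(1-t))>0$, as required.

Since $m$ was arbitrary, $m_*$ is equivalent to every member of $\mathcal F$. In particular it has full support. It is finite on bounded sets because $m_*\le m$.

### Step 2. The measure $m_*$ satisfies $CD^*(K,N)$

By Step 1, each $n\in\mathcal F$ can be written as $n=h_nm_*$, where $h_n$ is Borel and $1\le h_n<\infty$. There is a countable subfamily $\mathcal F_0$ such that

$$
h:=\inf_{n\in\mathcal F_0}h_n=1\qquad m_*\text{-a.e.} \tag{6}
$$

Indeed, for each integer $j\ge1$, choose a partition and measures that attain the infimum (1) for $B(o,j)$ up to an error $1/j$. Let $\mathcal F_0$ consist of all the measures used. Then $\int_{B(o,j)}(h-1)\,dm_*\le1/j$ for every $j$, which gives (6).

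Let $\mu_0,\mu_1\ll m_*$ be boundedly supported probability measures. They are absolutely continuous with respect to every $n\in\mathcal F$. So (T) applies to every $n$, always with the same plan $\pi$, the unique element of $\operatorname{OptGeo}(\mu_0,\mu_1)$.

By (T) and Step 1, we can write $(e_t)_\#\pi=\rho_tm_*$. Its density with respect to $n$ is $\rho_t/h_n$. Fix $t$ and $N'\ge N$, write down (2) for the reference measure $n$, and use $h_n\ge1$ on the right-hand side. For $\pi$-a.e. $\gamma$ this gives

$$
h_n(\gamma_t)^{1/N'}\rho_t(\gamma_t)^{-1/N'}\ \ge\ \sigma^{(1-t)}_{K,N'}(\theta)\,\rho_0(\gamma_0)^{-1/N'}+\sigma^{(t)}_{K,N'}(\theta)\,\rho_1(\gamma_1)^{-1/N'}.
$$

Take the infimum over the countably many $n\in\mathcal F_0$. Since $(e_t)_\#\pi\ll m_*$, (6) gives $h(\gamma_t)=1$ for $\pi$-a.e. $\gamma$. Hence (2) holds $\pi$-a.e. for the reference measure $m_*$. Integrating against $\pi$ proves $CD^*(K,N)$.

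### Step 3. The measure $m_*$ is infinitesimally Hilbertian

Here we use only (S) and the inequality $m_*\le m$. Write $\operatorname{Ch}=\operatorname{Ch}_{m_*}$. For $f\in\operatorname{Lip}_c(X)$, put

$$
Q(f)=\tfrac12\int|Df|_m^2\,dm_*.
$$

By (S), $Q$ satisfies the parallelogram identity. Convergence in $L^2(m)$ implies convergence in $L^2(m_*)$. So the approximating sequence in (S) is admissible in the definition of $\operatorname{Ch}(f)$, and its energies with respect to $m_*$ converge to $Q(f)$. Therefore

$$
\operatorname{Ch}(f)\ \le\ Q(f)\ \le\ \tfrac12\int(\operatorname{lip}f)^2\,dm_*\qquad\text{for all }f\in\operatorname{Lip}_c(X). \tag{7}
$$

Let $f,g\in L^2(m_*)$ have finite Cheeger energy. Choose $f_k,g_k\in\operatorname{Lip}_c(X)$ that converge to $f,g$ in $L^2(m_*)$ and satisfy

$$
\tfrac12\int(\operatorname{lip}f_k)^2\,dm_*\to\operatorname{Ch}(f),\qquad \tfrac12\int(\operatorname{lip}g_k)^2\,dm_*\to\operatorname{Ch}(g).
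$$

By lower semicontinuity and (7),

$$
\begin{aligned}
\operatorname{Ch}(f+g)+\operatorname{Ch}(f-g)
&\le\liminf_k\big(Q(f_k+g_k)+Q(f_k-g_k)\big)\\
&=\liminf_k\big(2Q(f_k)+2Q(g_k)\big)\ \le\ 2\operatorname{Ch}(f)+2\operatorname{Ch}(g).
\end{aligned}
$$

Applying this to the pair $f+g$, $f-g$ and using $2$-homogeneity gives the reverse inequality. So $\operatorname{Ch}$ satisfies the parallelogram identity.

Steps 1–3 prove Theorem 2, and hence Theorem 1. ∎

## 4. A canonical measure

Theorem 2 also gives an invariant measure that does not depend on the choice of an initial measure.

**Corollary 3.** *Suppose that $(X,d)$ is compact and carries an $RCD^*(K,N)$ measure. Then the infimum of all $RCD^*(K,N)$ probability measures on $(X,d)$ is an $RCD^*(K,N)$ measure. It is determined by $(X,d)$, $K$ and $N$, and it is invariant under every isometry of $X$.*

*Proof.* Apply Theorem 2 with $B=X$. Isometries permute the family. ∎

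## 5. Sources of ideas

Kell [K] observed that an interpolant between two reference measures is absolutely continuous with respect to both. Inequality (4) is a quantitative version of this, with the product coupling in place of an optimal one.

Confining a short transport to a small neighbourhood of a compact set is a device from the existence theory of optimal maps [G, CH, CM2]. The additional point in Step 1 is that the remainder in (5) is independent of $n$, which allows infinite families.

Placing a quadratic form between the Cheeger energy and the slope energy, as in (7), is a known way to prove infinitesimal Hilbertianity. See [DLP] for weighted Euclidean spaces.
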